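\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Ent}{\mathrm H}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}

\title{Talagrand inequalities along Wasserstein geodesics\\ beyond strong log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a log-concave probability measure $\mu=e^{-V}\dd x$, let $\sigma(\mu)$ be the supremum of the lengths of the segments $[x,y]$ with $V(x)+V(y)-2V(\frac{x+y}2)\leq1$. We prove that the quadratic Wasserstein geodesic between any two log-concave measures on $\R^n$ satisfies
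\[
 W_2(\mu_t,\nu)\leq\sqrt6\,\bigl((1-t)\sigma(\mu_0)+t\sigma(\mu_1)\bigr)\sqrt{\Ent(\nu\mid\mu_t)}.
\]
A finer form of this bound contains the sharp inequality of Gozlan, Malamut and Waldspurger for strongly log-concave endpoints. Conversely, for every log-concave $\mu$, we construct geodesics from the product of $\mu$ with a Gaussian to a $1$-strongly log-concave measure whose Talagrand constant is at least of order $\sigma(\mu)^2/\log^2(2+\sigma(\mu))$. Some logarithmic loss is unavoidable here. It follows that the Talagrand constants of log-concave endpoints do not control those of the interpolants. Finally, without log-concavity the bound fails for arbitrarily small bounded perturbations of Gaussian measures.
\end{abstract}

\section{Introduction}

This paper asks which assumptions on two probability measures $\mu_0,\mu_1$ on $\R^n$ force their Wasserstein geodesic $(\mu_t)$ to satisfy Talagrand's inequality. We give a dimension-free sufficient condition that requires no positive curvature bound. We then show that, among log-concave measures, this condition is also necessary in a sense made precise below. Definitions are collected at the end of the section.

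The question originates in work of Aishwarya and Rotem \cite{AR} on Brunn--Minkowski inequalities. Han and Zhu \cite{HZ1} obtained the sharp Poincar\'e inequality for $\mu_t$ when $\mu_i$ is $\kappa_i$-strongly log-concave. Gozlan, Malamut and Waldspurger \cite[Theorem~2.1]{GMW} strengthened it to
\begin{equation}\label{eq:GMW}
 \sqrt{\T_2(\mu_t)}\leq(1-t)\sqrt{2/\kappa_0}+t\sqrt{2/\kappa_1},
\end{equation}
where $\T_2$ is the optimal Talagrand constant. This says nothing once a potential is affine on a segment, however short. In particular, it does not apply to uniform measures on convex bodies. On the line, $\sqrt{\T_2(\mu_t)}$ is convex in $t$ for arbitrary endpoints \cite[Corollary~3.3]{GMW}. The planar counterexample of \cite{GMW} has endpoints that are far from log-concave, so one could hope for convexity up to a constant factor in the log-concave class.

We show that the relevant quantity is a different one. For a log-concave measure $\mu=e^{-V}\dd x$ with open domain $\Omega$, set
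\[
 \sigma(\mu)=\sup\Bigl\{|x-y| : x,y\in\Omega,\ V(x)+V(y)-2V\bigl(\tfrac{x+y}2\bigr)\leq1\Bigr\}.
\]
This length is at most $2/\sqrt\kappa$ for a $\kappa$-strongly log-concave measure, and equals the diameter for the uniform measure on a convex body. Moduli of midpoint convexity of this kind were used for isoperimetry by Milman and Sodin \cite{MS}. Our first result, Theorem~\ref{thm:main}, gives for all log-concave endpoints
\begin{equation}\label{eq:intro-main}
 \sqrt{\T_2(\mu_t)}\leq(1-t)\tau(\mu_0)+t\tau(\mu_1),
 \qquad \tfrac12\sigma\leq\tau\leq\sqrt6\,\sigma.
\end{equation}
The explicit quantity $\tau$, defined in \eqref{eq:tau}, is at most $\sqrt{2/\kappa}$ for a $\kappa$-strongly log-concave measure. Thus \eqref{eq:intro-main} contains \eqref{eq:GMW} with its sharp constant. It is at most $\sqrt e\,R$ for a measure supported in a ball of radius $R$. If $V$ is within $b$ of a $\kappa$-convex function, the resulting bound on $\T_2$ is linear in $b$.

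We keep the coupling of \cite{GMW}. The new ingredient is a version of Kolesnikov's two-map inequality \cite{Kol} without curvature, obtained by splitting the measure into two weighted parts. Auxiliary weights play a similar role in $L^2$ estimates for $\bar\partial$, see \cite{DF}. The closest related results concern the stability of Brenier potentials. Letrouit and Manole \cite{LM} prove Lipschitz stability for compactly supported log-concave sources, extending a result of \cite{OAI}, and show that it fails for some log-concave sources. Their coercivity estimate is formally dual to the linearization of the two-map inequality, see also \cite{HZ2}. We therefore claim no novelty for that linearized estimate in the compact case.

\medskip
Our second result is a converse to \eqref{eq:intro-main} that holds for each measure separately. The bounds above do not depend on the dimension, so we allow $\mu$ to be multiplied by a strongly log-concave factor. Define
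\begin{equation}\label{eq:Tstar}
 \T^*_t(\mu)=\sup\T_2(\mu_t),
\end{equation}
the supremum being over all geodesics from $\mu_0=\mu\otimes\rho$ to $\mu_1$, where $\rho$ on $\R^m$ and $\mu_1$ on $\R^{n+m}$ are $1$-strongly log-concave and $m\geq1$. Theorem~\ref{thm:converse} shows that every log-concave $\mu$ satisfies, with $\sigma=\sigma(\mu)$,
\begin{equation}\label{eq:intro-converse}
 c\,\frac{(1-t)^2\sigma^2}{\log^2(2+\sigma/t)}\leq\T^*_t(\mu)\leq6\bigl((1-t)\sigma+2\bigr)^2.
\end{equation}
Here $c>0$ is universal, and the left side is $+\infty$ if $\sigma=\infty$. So $\T_t^*(\mu)$ is finite exactly when $V$ is at bounded distance from a strongly convex function. Applied to the cube, \eqref{eq:intro-converse} disproves convexity up to a constant: there are log-concave endpoints in $\R^{2n+4}$ with $\T_2\leq2$ whose midpoint has Poincar\'e constant at least $cn/\log^2(n+1)$.

Gaussian measures attain the order of the upper bound in \eqref{eq:intro-converse}. The logarithm in the lower bound cannot be removed altogether, since there are measures with $\sigma$ arbitrarily large and $\T_t^*\leq C\sigma^2/\log\sigma$. We do not know the best exponent of the logarithm, which thus lies between $1$ and $2$. Finally, log-concavity cannot be dropped from \eqref{eq:intro-main}, even for arbitrarily small bounded perturbations of Gaussian measures.

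Section~\ref{sec:main} proves \eqref{eq:intro-main} and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:log} deals with the logarithmic factor, and Section~\ref{sec:counter} with endpoints that are not log-concave.

\subsection*{Notation}
A probability measure is \emph{log-concave} if its density is $e^{-V}$ on an open convex set $\Omega$ and zero elsewhere, with $V:\Omega\to\R$ convex. A function $U$ is $\kappa$-convex if $U-\kappa|\cdot|^2/2$ is convex, and the measure is $\kappa$-strongly log-concave if $V$ is $\kappa$-convex. If $(X_0,X_1)$ is the optimal coupling of $\mu_0$ and $\mu_1$ for the quadratic Wasserstein distance $W_2$, then $\mu_t$ is the law of $(1-t)X_0+tX_1$. The relative entropy is $\Ent(f\mu\mid\mu)=\int f\log f\dd\mu$. We write $\T_2(\mu)$ and $C_P(\mu)$ for the best constants in
\[
 W_2^2(\mu,\nu)\leq\T_2(\mu)\Ent(\nu\mid\mu),\qquad
 \Var_\mu F\leq C_P(\mu)\int|\nabla F|^2\dd\mu,
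\]
where $F$ ranges over bounded $C^1$ functions with bounded gradient. We use the following standard facts, see \cite{GL}. One has $2C_P\leq\T_2$. The constant $\T_2$ tensorizes and does not increase under $1$-Lipschitz maps. If it is finite, then $\int e^{\varepsilon|x|^2}\dd\mu<\infty$ for some $\varepsilon>0$. The letters $c,C$ denote positive universal constants, and $\gamma_n$ is the standard Gaussian measure on $\R^n$.

\section{Talagrand inequality for log-concave endpoints}\label{sec:main}

For $b\geq0$, put $\omega(b)=\inf_{\theta>0}(1+\theta^{-1})e^{\theta b}$. Then $\omega(0)=1$ and $1+b\leq\omega(b)\leq e(1+b)$. For a log-concave $\mu=e^{-V}\dd x$, define $\tau(\mu)\in(0,\infty]$ by
\begin{equation}\label{eq:tau}
 \tau(\mu)^2=\inf\Bigl\{\frac{2\omega(b)}\kappa : \kappa>0,\ b\geq0,\ V-b\leq U\leq V\text{ on $\Omega$ for some $\kappa$-convex }U\Bigr\}.
\end{equation}

\begin{theorem}[Talagrand interpolation without curvature]\label{thm:main}
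Let $\mu_0,\mu_1$ be log-concave probability measures on $\R^n$. For all $t\in(0,1)$,
\begin{equation}\label{eq:main}
 \sqrt{\T_2(\mu_t)}\leq(1-t)\tau(\mu_0)+t\tau(\mu_1).
\end{equation}
Moreover, for every log-concave $\mu$:
\begin{itemize}
\item[(i)] $\tau(\mu)^2\leq2/\kappa$ if $\mu$ is $\kappa$-strongly log-concave;
\item[(ii)] $\tau(\mu)^2\leq eR^2$ if $\mu$ is supported in a ball of radius $R$;
\item[(iii)] $\frac12\sigma(\mu)\leq\tau(\mu)\leq\sqrt6\,\sigma(\mu)$.
\end{itemize}
\end{theorem}

We start from Kolesnikov's inequality \cite{Kol}, written with the Bregman divergence
\[
 D_V(x,x')=V(x')-V(x)-\langle\nabla V(x),x'-x\rangle .
\]
The proof below is the one recalled in \cite{GMW}.

\begin{lemma}\label{lem:Kol}
Let $\mu=e^{-V}\dd x$ be log-concave, and let $\nu$ have a finite second moment and $\Ent(\nu\mid\mu)<\infty$. Let $Z$ be a square integrable random vector with a density. Suppose that $X=\nabla\varphi(Z)\sim\mu$ and $X'=\nabla\psi(Z)\sim\nu$, with $\varphi,\psi$ convex. Then
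\[
 \E D_V(X,X')\leq\Ent(\nu\mid\mu).
\]
In particular, $\E|X-X'|^2\leq\frac2\kappa\Ent(\nu\mid\mu)$ if $V$ is $\kappa$-convex.
\end{lemma}

\begin{proof}
Let $\nu_s$ be the law of $X_s=(1-s)X+sX'$. The entropy relative to Lebesgue measure is convex along the generalized geodesic $(\nu_s)$ \cite[Proposition~9.3.9]{AGS}. Hence
\[
 0\leq\Ent(\nu_s\mid\mu)\leq s\Ent(\nu\mid\mu)-\E\bigl[(1-s)V(X)+sV(X')-V(X_s)\bigr].
\]
The bracket is nonnegative, and its quotient by $s$ tends almost surely to $D_V(X,X')$ as $s\to0$. Fatou's lemma concludes.
\end{proof}

We shall apply this lemma after a change of probability. Suppose that $X\sim\alpha$, that $X'\sim f\alpha$ has finite entropy relative to $\alpha$, and that $X=S(X')$ for a measurable map $S$. Let $g$ be bounded above and below by positive constants, and put $\Pr_g=g(X)\Pr/\E g(X)$. Under $\Pr_g$, the vector $X$ has law $\alpha_g\propto g\alpha$, and the law $\alpha'_g$ of $X'$ has density $f\cdot(g\circ S)/g$ with respect to $\alpha_g$. Therefore
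\begin{equation}\label{eq:reweight}
 0\leq\E[g(X)]\,\Ent(\alpha_g'\mid\alpha_g)=\E\Bigl[g(X)\log\frac{f(X')g(X)}{g(X')}\Bigr].
\end{equation}

\begin{lemma}[Two-map inequality without curvature]\label{lem:twomap}
Under the assumptions of Lemma~\ref{lem:Kol}, and if $\tau(\mu)<\infty$,
\[
 \E|X-X'|^2\leq\tau(\mu)^2\,\Ent(\nu\mid\mu).
\]
\end{lemma}

\begin{proof}
Write $\nu=f\mu$. Since $\nu$ has a density, $Z=\nabla\psi^*(X')$ almost surely, so $X$ is a function of $X'$. Take $U,\kappa,b$ as in \eqref{eq:tau} and $\theta>0$. Set
\[
 B=U-V\in[-b,0],\qquad g=\frac{e^{\theta B}}{1+\theta},\qquad h=1-g .
\]
Note that $h\geq\theta g$. The function $\Psi(z)=-\log(1-e^{\theta z}/(1+\theta))$ is convex on $(-\infty,0]$, with $0\leq\Psi'\leq1$. Hence
\[
 W:=V-\log h=V+\Psi(B)=\sup_{z\leq0}\bigl\{(1-\Psi'(z))V+\Psi'(z)U+\Psi(z)-z\Psi'(z)\bigr\}
\]
is convex. Under $\Pr_h$ the vector $Z$ still has a density, and $X$ has the log-concave law proportional to $e^{-W}$. Lemma~\ref{lem:Kol} and \eqref{eq:reweight} give
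\[
 \E\bigl[h(X)D_W(X,X')\bigr]\leq\E\Bigl[h(X)\log\frac{f(X')h(X)}{h(X')}\Bigr].
\]
Since $D_W=D_V-D_{\log h}$ and $\nabla h=-\theta g\nabla B$ almost everywhere, this reads
\[
 \E\bigl[h(X)D_V(X,X')-\theta g(X)\langle\nabla B(X),X'-X\rangle\bigr]\leq\E[h(X)\log f(X')].
\]
For the complementary weight $g$, we use only the inequality in \eqref{eq:reweight}:
\[
 \E\bigl[\theta g(X)(B(X')-B(X))\bigr]\leq\E[g(X)\log f(X')].
\]
Add these two bounds. As $g+h=1$ and $D_B=D_U-D_V$, we obtain
\[
 \E\bigl[(h-\theta g)(X)\,D_V(X,X')+\theta g(X)\,D_U(X,X')\bigr]\leq\Ent(\nu\mid\mu).
\]
The first term is nonnegative, and the second is at least $\frac\theta{1+\theta}e^{-\theta b}\frac\kappa2|X-X'|^2$. It remains to optimize over $\theta$, $U$, $\kappa$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\tau(\mu_0)$ and $\tau(\mu_1)$ are finite. Then $\mu_i$ has Gaussian tails, so every measure with finite entropy relative to $\mu_i$ has a finite second moment. Let $\nabla\Phi$ be the Brenier map from $\mu_0$ to $\mu_1$, and $\pi$ the corresponding coupling. Let $\nu=f\mu_t$ have finite entropy $H$ relative to $\mu_t$. The measure $\hat\nu=f((1-t)x+ty)\,\pi(\mathrm dx,\mathrm dy)$ has entropy $H$ relative to $\pi$, so its marginals satisfy $\Ent(\nu_i\mid\mu_i)\leq H$. Following \cite{GMW}, let $\nabla\psi$ be the Brenier map from $\mu_0$ to $\nu_1$, and set
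\begin{equation}\label{eq:coupling}
 X_0\sim\mu_0,\qquad X_1=\nabla\Phi(X_0),\qquad Y_1=\nabla\psi(X_0),\qquad Y_0=\nabla\Phi^*(Y_1).
\end{equation}
Then $(X_0,X_1)\sim\pi$, $(Y_0,Y_1)\sim\hat\nu$ and $X_0=\nabla\psi^*(Y_1)$. Lemma~\ref{lem:twomap}, with $Z=Y_1$ and then with $Z=X_0$, yields $\E|X_i-Y_i|^2\leq\tau(\mu_i)^2H$ for $i=0,1$. The vectors $(1-t)X_0+tX_1$ and $(1-t)Y_0+tY_1$ couple $\mu_t$ and $\nu$, so \eqref{eq:main} follows from the triangle inequality in $L^2$.

For (i), take $U=V$ and $b=0$. For (ii), with $x_0$ the center of the ball, take $U=V+\frac\kappa2(|x-x_0|^2-R^2)$ and $b=\kappa R^2/2$, and let $\kappa\to\infty$.

We turn to (iii). If $U,\kappa,b$ are as in \eqref{eq:tau}, then
\[
 V(x)+V(y)-2V\bigl(\tfrac{x+y}2\bigr)\geq\tfrac\kappa4|x-y|^2-2b.
\]
Thus $\sigma^2\leq4(1+2b)/\kappa\leq8\omega(b)/\kappa$, which gives $\sigma\leq2\tau$.

Conversely, assume $\sigma<\infty$. Fix $x\in\Omega$, $p\in\partial V(x)$ and a unit vector $v$. The function $d(r)=V(x+rv)-V(x)-r\langle p,v\rangle$ is convex, nonnegative and nondecreasing for $r\geq0$ in its domain. For $\delta>\sigma/2$, its second differences of step $\delta$ exceed $1$. Let $j=\lfloor r/\delta\rfloor$. Summing the increments of $d$ along the points $r-j\delta,\dots,r-\delta,r$ gives
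\[
 d(r)\geq\frac{j(j-1)}2\geq\frac{(j+1)^2}4-\frac54\geq\frac{r^2}{4\delta^2}-\frac54 .
\]
Letting $\delta\downarrow\sigma/2$, we see that the $(2/\sigma^2)$-convex function
\[
 U(y)=\sup_{x\in\Omega,\ p\in\partial V(x)}\Bigl\{V(x)+\langle p,y-x\rangle+\frac{|y-x|^2}{\sigma^2}\Bigr\}-\frac54
\]
satisfies $V-\frac54\leq U\leq V$. Hence $\tau^2\leq\omega(5/4)\sigma^2\leq3e^{5/8}\sigma^2\leq6\sigma^2$.
\end{proof}

\begin{remark}
The linear growth of $\omega$ is optimal. Let $\mu_0=\mu_1$ be uniform on $(-1,1)$. Then $\T_2\geq2/3$, and $U=V+b(x^2-1)$ is admissible with $\kappa=2b$. So any function replacing $\omega$ must be at least $2b/3$. We do not claim that the constants $e$ and $\sqrt6$ are optimal.
\end{remark}

\section{A converse for every log-concave measure}\label{sec:converse}

Let $C_t^*(\mu)$ be the supremum of $C_P(\mu_t)$ over those geodesics in \eqref{eq:Tstar} for which $m=n+4$ and $\rho$ is Gaussian. Note that $2C_t^*\leq\T_t^*$.

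\begin{theorem}[Necessity of the condition]\label{thm:converse}
Let $\mu$ be log-concave on $\R^n$, let $t\in(0,1)$ and $0<L<\sigma(\mu)$. Then
\begin{equation}\label{eq:converse}
 c\,\frac{(1-t)^2L^2}{\log^2(2+L/t)}\leq\T_t^*(\mu)\leq6\bigl((1-t)\sigma(\mu)+2\bigr)^2 .
\end{equation}
If $\int e^{\langle\theta,x\rangle}\dd\mu<\infty$ for all $\theta\in\R^n$, the lower bound also holds for $C_t^*(\mu)$.
\end{theorem}

\begin{corollary}
A log-concave measure satisfies $\T_t^*(\mu)<\infty$ if and only if its potential is at bounded distance from a strongly convex function. Moreover, there are log-concave $\mu_0,\mu_1$ on $\R^{2n+4}$ with $\T_2(\mu_i)\leq2$ and $C_P(\mu_{1/2})\geq cn/\log^2(n+1)$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:converse} and Theorem~\ref{thm:main}(iii). For the second, take $\mu$ uniform on $(0,1)^n$, so that $\sigma(\mu)=\sqrt n$. Theorem~\ref{thm:main}(ii), with equal endpoints, gives $\T_2\leq e/4$ for the uniform measure on $(0,1)$. Hence $\T_2(\mu\otimes\rho)\leq2$ by tensorization.
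\end{proof}

The upper bound in \eqref{eq:converse} follows from Theorem~\ref{thm:main}, because $\sigma(\mu\otimes\rho)\leq\sigma(\mu)+2$ and $\sigma(\mu_1)\leq2$. If $\mu$ lacks some exponential moment, then no interpolant $\mu_t$ in \eqref{eq:Tstar} has Gaussian tails, and $\T_t^*(\mu)=\infty$. In the rest of the section we therefore assume that all exponential moments of $\mu=e^{-V}\dd x$ are finite, and we bound $C^*_t(\mu)$ from below. Since integrable log-concave functions are bounded, $e^{-V}$ decays faster than any exponential.

We first show that Knothe--Rosenblatt couplings are limits of interpolants. We then build such a coupling in which, on a rare event, the source lies near a segment of length $L$ where $V$ is almost affine. The target is chosen so that one of its coordinates jumps at the boundary of this event. This almost disconnects a long flat piece from the rest of the coupling.

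\subsection{Triangular couplings as limits of interpolants}

Consider two laws on $\R^N$ with densities and finite second moments, and choose a system of linear coordinates for each. Their \emph{triangular} (Knothe--Rosenblatt) coupling $(X,Y)$ generates the $j$th coordinates of $X$ and $Y$ from a common uniform variable $U_j$, through the conditional quantile functions given the previous coordinates. The $U_j$ are independent. Almost surely, the two $j$th coordinates have the same conditional distribution function value $U_j$, which we call their \emph{rank}. The first $j$ coordinates of $X$ and those of $Y$ determine each other.

\begin{lemma}\label{lem:KR}
Let $(X,Y)$ be a triangular coupling, and let $G\sim\gamma_N$ be independent of it. The law of $((1-t)X,tY)$ is a weak limit of interpolants at time $t$ between measures of the form
\begin{equation}\label{eq:lift}
 \mu_0=\mathrm{Law}(X,\varepsilon^2G),\qquad \mu_1=\mathrm{Law}(\varepsilon M^{\mathsf T}Y+\varepsilon^2G,\,Y),
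\end{equation}
where the $M$ are invertible matrices and $\varepsilon(1+\|M\|)\to0$. If these interpolants satisfy $C_P\leq K$, then for all bounded $C^1$ functions $F$ with bounded gradient,
\begin{equation}\label{eq:graph}
 \Var F(X,Y)\leq K\,\E\bigl[(1-t)^{-2}|\nabla_XF|^2+t^{-2}|\nabla_YF|^2\bigr].
\end{equation}
\end{lemma}

\begin{proof}
For invertible $M$, Brenier's theorem gives a unique coupling $\pi_M$ maximizing $\E\langle MX,Y\rangle$. We claim that the triangular coupling lies in the weak closure of the $\pi_M$. This is the theorem of Carlier, Galichon and Santambrogio \cite{CGS}; we include a proof that covers unbounded supports.

We may work in the chosen coordinates. We argue by induction on $N$, the case $N=1$ being the optimality of the monotone coupling. Write $X=(X',X_N)$ and $Y=(Y',Y_N)$. Expectations of bilinear forms are weakly continuous on the compact set of couplings. As $\lambda\downarrow0$, any limit point of $\pi_{M'\oplus\lambda}$ therefore maximizes $\E\langle M'X',Y'\rangle$, and maximizes $\E X_NY_N$ among the couplings that do so. Thus $(X',Y')\sim\pi_{M'}$, the vectors $X'$ and $Y'$ determine each other, and $X_N,Y_N$ are conditionally monotonically coupled. The limit is then the law of
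\[
 \bigl(X',Q(U\mid X'),\,Y',\tilde Q(U\mid Y')\bigr),
\]
where $Q,\tilde Q$ are the conditional quantile functions and $U$ is an independent uniform variable. The laws of $(X',U)$ and $(Y',U)$ are fixed. By Lusin's theorem, the displayed law depends continuously on the law of $(X',Y')$. The induction hypothesis proves the claim.

Now fix $M$. Any coupling of the measures \eqref{eq:lift} is given by vectors $(X,\varepsilon^2G)$ and $(\varepsilon M^{\mathsf T}Y+\varepsilon^2G',Y)$. Their expected scalar product is $\varepsilon\E\langle MX,Y\rangle+O(\varepsilon^2)$, uniformly over couplings. For the optimal one, the law of $(X,Y)$ must therefore tend to $\pi_M$ as $\varepsilon\to0$. The interpolant tends to the law of $((1-t)X,tY)$ under $\pi_M$. A diagonal argument gives the first assertion, and the Poincar\'e inequality passes to weak limits.
\end{proof}

If $Y$ is $2$-strongly log-concave, then $\mu_1$ in \eqref{eq:lift} is eventually $1$-strongly log-concave. Indeed, it is the law of the image of $(Y,G/\sqrt2)$ under an invertible linear map whose norm tends to $1$. Consequently, \eqref{eq:graph} holds with $K=C_t^*(\mu)$ whenever $X\sim\mu\otimes\gamma_2$ and $Y$ is $2$-strongly log-concave on $\R^{n+2}$.

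\subsection{Construction of the source}

If $g$ is a log-concave density on $\R$ with distribution function $\mathcal F$, then
\begin{equation}\label{eq:lc}
 \mathcal F(z)\leq\mathcal F(z')\,\frac{g(z)}{g(z')}\qquad\text{for }z<z',\ g(z')>0.
\end{equation}
This follows by integrating $g(z-v)g(z')\leq g(z)g(z'-v)$ over $v>0$.

Since $L<\sigma(\mu)$, after an isometry we may assume that $[0,Le_n]\subset\Omega$ and that $V(0)+V(Le_n)-2V(Le_n/2)\leq1$. On this segment, $V$ lies between its chord and its chord minus $1$. Fix $k\geq1$ and put $\ell=L/(9k)$. For $x'\in\R^{n-1}$ near $0$, consider the probability density
\[
 \bar q_{x'}(z)\propto\exp\bigl(\theta_n\ell z-V(x',\ell z)\bigr).
\]
We choose $\theta_n\in\R$ so that $\bar q_0(z)e^{-z}$ varies by a factor at most $e$ on $[0,9k]$. The function $V$ is continuous in $\Omega$. The normalizing constant is log-concave in $x'$ by Pr\'ekopa's theorem, hence continuous near $0$. So there are $A>0$ and $r\in(0,1)$ such that $[-2r,2r]^{n-1}\times[0,L]\subset\Omega$ and
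\begin{equation}\label{eq:qbar}
 A<\bar q_{x'}(z)e^{-z}<3A\qquad\text{for }|x'|_\infty\leq2r,\ z\in[0,9k].
\end{equation}

Let $X=(\xi,G_0,G)\sim\mu\otimes\gamma_2$. Given $\theta=(\theta_1,\dots,\theta_n)$ and $S>0$, we use the linear coordinates $(s_0,\dots,s_{n-1},s',\zeta)$ defined by
\begin{equation}\label{eq:coords}
 s_0=G_0-\frac{\langle\theta,\xi\rangle}S,\qquad s_j=\xi_j\ \ (1\leq j\leq n-1),\qquad
 s'=\zeta+2\sqrt k\,G,\qquad \zeta=\frac{\xi_n}\ell .
\end{equation}
Write $s=(s_0,\dots,s_{n-1})$ and $s^*=(-S,0,\dots,0)$. As in stochastic localization \cite{Eldan}, the weak Gaussian observation $s_0$ produces an exponential tilt of $\mu$.

\begin{lemma}\label{lem:source}
For every $\Gamma\geq2$, there are $\theta_1,\dots,\theta_{n-1}$, $S\geq|\theta|$ and $\delta_0,\dots,\delta_{n-1}\in(0,\frac12)$ with the following properties.
\begin{itemize}
\item[(a)] If $|s-s^*|_\infty\leq2r$, the conditional density $q_s$ of $\zeta$ given $s$ is log-concave and satisfies $A\leq q_s(z)e^{-z}\leq3A$ on $[0,9k]$.
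\item[(b)] If the rank of $s_j$ lies in $[\delta_j/\Gamma,\Gamma\delta_j]$ for all $0\leq j\leq n-1$, then $|s-s^*|_\infty\leq r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu^\theta\propto e^{\langle\theta,x\rangle}\mu$. Let $\mathcal F_j(\cdot\mid x_{<j})$ be the conditional distribution function of $x_j$ given $x_1,\dots,x_{j-1}$ under $\mu^\theta$. It depends only on $\theta_j,\dots,\theta_n$, and it is continuous in $x_{<j}$ near $0$ by Pr\'ekopa's theorem.

We choose $\theta_j$ for $j=n-1,\dots,1$ in this order, starting with $r_{n-1}=r$. At $x_{<j}=0$, the conditional density of $x_j$ is log-concave. It is proportional to $e^{\theta_jx_j}$ times a function that does not depend on $\theta_j$ and is positive on $[-r,r]$. Put $\delta_j=\mathcal F_j(0\mid0)$. By \eqref{eq:lc}, for $\theta_j$ large enough,
\begin{equation}\label{eq:pin}
 \mathcal F_j(-r_j\mid x_{<j})<\delta_j/\Gamma,\qquad \mathcal F_j(r_j\mid x_{<j})>\Gamma\delta_j
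\end{equation}
at $x_{<j}=0$. By continuity, \eqref{eq:pin} remains true for $|x_{<j}|_\infty\leq r_{j-1}$, for some $r_{j-1}\in(0,r_j]$.

Now $\theta$ is fixed. Given $s_0=-S+v$, the law of $\xi$ is proportional to $w_{S,v}\,\mu$, where
\[
 w_{S,v}(x)=\exp\Bigl(\bigl(1-\tfrac vS\bigr)\langle\theta,x\rangle-\frac{\langle\theta,x\rangle^2}{2S^2}\Bigr).
\]
As $S\to\infty$, this log-concave weight tends to $e^{\langle\theta,x\rangle}$ locally uniformly, uniformly in $|v|\leq2$. It is dominated by $e^{2|\theta||x|}$. Since $e^{-V}$ decays faster than any exponential, the conditional densities and distribution functions converge to those of $\mu^\theta$, uniformly on the compact sets in \eqref{eq:qbar} and \eqref{eq:pin}. For large $S$, these strict inequalities therefore hold conditionally on $s_0$ whenever $|s_0+S|\leq2$. This gives (a).

The density of $s_0$ is log-concave, and its value at $-S+v$ is proportional to $e^{Sv-v^2/2}\int w_{S,v}\dd\mu$. Put $\delta_0=\Pr(s_0\leq-S)$. By \eqref{eq:lc}, for large $S$,
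\[
 \Pr(s_0\leq-S-r)<\delta_0/\Gamma,\qquad \Pr(s_0\leq-S+r)>\Gamma\delta_0 .
\]
Under the hypothesis of (b), we get first $|s_0+S|\leq r$, and then $|s_j|\leq r_j\leq r$ by induction on $j$. Finally, $\Gamma\delta_j<1$ implies $\delta_j<\frac12$.
\end{proof}

\subsection{Construction of the target}

Let $\delta_0,\dots,\delta_{n-1}\in(0,\frac12)$ and $p\in(0,\frac12)$. For $y=(y_0,\dots,y_{n-1})$, set
\[
 a=a(y)=n\Bigl(\sum_j\frac{y_j}{\delta_j}-1\Bigr),
\]
and let $a_+$ and $a_-$ be its positive and negative parts. Consider the bounded convex set
\[
 \mathcal K=\bigl\{(y,u,w): y\in(0,1)^n,\ \ a_+<u<a+n+1,\ \ -\min(1,u/p)<w<1\bigr\}.
\]
Put $Y=(\epsilon y,\epsilon u,w)$, with $\epsilon>0$ so small that $|Y|^2\leq2$ on $\mathcal K$. Give $(y,u,w)$ the density proportional to $\exp(a-u-|Y|^2)$ on $\mathcal K$. Then $Y$ is $2$-strongly log-concave. We use the coordinates $(y_0,\dots,y_{n-1},u,w)$, and we write $E=\{a<1\}$.

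\begin{lemma}\label{lem:target}
There is $\Lambda\geq1$, depending only on $n$, and a universal $c_1\in(0,1)$ such that:
\begin{itemize}
\item[(a)] the rank of $y_j$ lies between $y_j/\Lambda$ and $\Lambda y_j$;
\item[(b)] $\Pr(a\leq0\mid E)\geq c_1$ and $\Pr(0<a<p\mid E)\leq Cp$;
\item[(c)] on $E$ one has $y_j<2\delta_j$, and $\Pr(\min_jy_j/\delta_j<v\mid E)\leq\Lambda n^2v$ for $v>0$;
\item[(d)] if the rank of $u$ is at most $v\leq c$, then $u\leq a_++Cv$; if the rank of $w$ is at most $v\leq c$, then $w\leq-\min(1,u/p)+Cv$.
\end{itemize}
\end{lemma}

\begin{proof}
The $w$-sections of $\mathcal K$ have length between $1$ and $2$. The $u$-sections have length at least $1$, because $a>-n$. Also $e^{-2}\leq e^{-|Y|^2}\leq1$. So the conditional densities of $u-a_+$ and of $w+\min(1,u/p)$ are bounded below on $(0,1)$ by a universal constant, which is (d).

For the same reasons, the density of $y$ on $(0,1)^n$ is proportional to $e^{-a_-}$ up to a universal factor. The ratio of any two of its values is thus at most $\Lambda=Ce^n$, which gives (a). The event $E$ is the simplex $\{\sum y_j/\delta_j<1+1/n\}$, and it is contained in the cube. Comparison with the uniform law on this simplex gives (c). Finally, on $(-n,1)$ the density of $a$ is proportional to $(1+a/n)^{n-1}e^{-a_-}$ up to a universal factor. This function is at most $e^{1+a}$, and it is bounded below by a universal constant on $[-\frac12,0]$. This gives (b).
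\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Let $k=k_0+16\log(2+L/t)$, where $k_0$ is a large universal constant, and let $p=e^{-k}$. Take $A$ and $r$ as in \eqref{eq:qbar}, and then set
\[
 \beta=\min\Bigl(\frac{c_1}2,\frac{r^2}{nL^2}\Bigr),\qquad \Gamma=\frac{2\Lambda^2n^2}\beta .
\]
Apply Lemma~\ref{lem:source} with this $\Gamma$, and build $Y$ from the resulting $\delta_j$. Let $(X,Y)$ be the triangular coupling. Thus $s_j$, $s'$ and $\zeta$ have the same ranks as $y_j$, $u$ and $w$, respectively. Lemma~\ref{lem:target}(a) and (c), with $v=\beta/(\Lambda n^2)$, together with Lemma~\ref{lem:source}(b), give
\begin{equation}\label{eq:conc}
 \Pr\bigl(|s-s^*|_\infty>r\mid E\bigr)\leq\beta .
\end{equation}

\emph{Step 1: the coordinate $w$ jumps.} Consider the event
\[
 \mathcal G=\bigl\{|s-s^*|_\infty\leq2r,\ \ 0\leq\zeta\leq1,\ \ |G|\leq\sqrt k\bigr\}.
\]
On $\mathcal G$ we have $|s'-\zeta|\leq2k$, hence $s'\leq3k$. By \eqref{eq:lc} and Lemma~\ref{lem:source}(a), the rank of $s'$ is at most
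\[
 \Pr(\zeta\leq7k\mid s)+\Pr(G\leq-2\sqrt k)\leq\frac{q_s(7k)}{q_s(9k)}+e^{-2k}\leq4e^{-2k}.
\]
Given $(s,s')$, the variable $\zeta$ has a log-concave density $g(z)\propto q_s(z)e^{-(z-s')^2/(8k)}$. By \eqref{eq:lc} again, the rank of $\zeta$ on $\mathcal G$ is at most
\[
 \frac{g(\zeta)}{g(\zeta+2k)}\leq3e^{-2k}\exp\Bigl(\frac{4k(\zeta-s')+4k^2}{8k}\Bigr)\leq3e^{-k/2}.
\]
For $k_0$ large, Lemma~\ref{lem:target}(d) then shows that $u\leq a_++p/4$ and $w\leq-\min(1,u/p)+\frac14$ on $\mathcal G$. Combining this with the inequalities defining $\mathcal K$, we obtain, almost surely on $\mathcal G$,
\begin{equation}\label{eq:jump}
 a\leq0\ \Longrightarrow\ w>-\tfrac14,\qquad\qquad a\geq p\ \Longrightarrow\ w\leq-\tfrac34 .
\end{equation}

\emph{Step 2: the test function.} Let
\[
 F=f(\zeta)\,\chi(G/\sqrt k)\,\chi_0(s)\,\chi_1(w)\,\chi_2(a),
\]
where all factors are smooth with values in $[0,1]$ and are chosen as follows.
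\begin{itemize}
\item The function $f$ is a fixed nonzero function supported in $(0,1)$.
\item The fixed function $\chi$ equals $1$ on $[-\frac12,\frac12]$ and is supported in $(-1,1)$.
\item The function $\chi_0$ equals $1$ for $|s-s^*|_\infty\leq r$ and is supported in $\{|s-s^*|_\infty<2r\}$. Since $|\theta|\leq S$, we can require $|\nabla_X\chi_0|\leq C\sqrt n/r$.
\item The fixed function $\chi_1$ equals $1$ for $w\geq-\frac14$ and $0$ for $w\leq-\frac12$.
\item The fixed function $\chi_2$ equals $1$ for $a\leq\frac12$ and $0$ for $a\geq1$.
\end{itemize}
As a function of $(X,Y)$, $F$ is smooth and bounded with bounded gradient. By \eqref{eq:jump}, $F$ and $\nabla F$ vanish almost surely outside $\mathcal G\cap\{a<p\}$. In particular the large gradient of $\chi_2(a)$ never contributes. On $\mathcal G\cap\{a\leq0\}$, we have $\chi_1(w)=1$ and $\nabla_YF=0$.

Put $\mathsf m=A\,\Pr(E)$. The vector $s$ determines $y$, hence $a$. Given $s$, the variables $\zeta$ and $G$ are independent, with laws $q_s$ and $\gamma_1$. For $|s-s^*|_\infty\leq2r$ we have $A\leq q_s\leq3eA$ on $[0,1]$. By Lemma~\ref{lem:target}(b) and \eqref{eq:conc},
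\[
 \E F^2\geq cA\,\Pr\bigl(a\leq0,\ |s-s^*|_\infty\leq r\bigr)\geq c\,\mathsf m .
\]
For the same values of $s$, we saw that $\Pr(\zeta\leq1\mid s)\leq3e^{-2k}\leq\frac12$. Hence $\Pr(F\neq0)\leq\frac12$, and $\Var F\geq\frac12\E F^2\geq c\,\mathsf m$.

For the gradients, \eqref{eq:conc} and Lemma~\ref{lem:target}(b) give
\[
 \E|\nabla_XF|^2\leq C\mathsf m\Bigl(\frac1{\ell^2}+\Pr\bigl(|G|\geq\tfrac12\sqrt k\bigr)+\frac{n\beta}{r^2}\Bigr),
 \qquad \E|\nabla_YF|^2\leq C\mathsf m\,p .
\]
By our choices, $\ell^{-2}=81k^2/L^2$, while $e^{-k/8}$, $n\beta/r^2$ and $p/t^2$ are all at most $L^{-2}$. Inequality \eqref{eq:graph}, with $K=C_t^*(\mu)$, now yields
\[
 c\,\mathsf m\leq C_t^*(\mu)\,\frac{C\mathsf m\,k^2}{(1-t)^2L^2}.
\]
Since $k\leq C\log(2+L/t)$, the theorem follows. \qed

\section{A logarithmic loss is unavoidable}\label{sec:log}

For a one-dimensional Gaussian $\mu$, Gaussian geodesics give $\T_t^*(\mu)\geq\frac12(1-t)^2\sigma(\mu)^2$. One might expect such a lower bound for every log-concave measure. The next result shows that it is false.

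\begin{proposition}\label{prop:log}
Let $\mu$ be log-concave on $\R$ with domain $(0,L)$, where $L\geq e^3$. For all $t\in(0,1)$,
\[
 \T_t^*(\mu)\leq C\Bigl(\T_2(\mu)+\frac{L^2}{\log L}\Bigr).
\]
In particular, the measure $\mu$ with density proportional to $e^{-L\xi}$ on $(0,L)$ satisfies $\sigma(\mu)=L$, $\T_2(\mu)\leq C$ and
\[
 c\,\frac{L^2}{\log^2L}\leq\T_{1/2}^*(\mu)\leq C\,\frac{L^2}{\log L}.
\]
\end{proposition}

We use a standard two-scale argument.

\begin{lemma}\label{lem:mix}
Let $K_\theta\propto e^{\theta\xi/r^2}K$ be probability measures on $\R^d$, where $\xi$ is a bounded coordinate and $\theta$ runs over an interval $I$. If $\T_2(K_\theta)\leq A$ for all $\theta\in I$, then every probability measure $\lambda$ on $I$ satisfies
\[
 \T_2\Bigl(\int K_\theta\dd\lambda(\theta)\Bigr)\leq A+\frac{A^2}{4r^4}\T_2(\lambda).
\]
\end{lemma}

\begin{proof}
We have $\Var_{K_\theta}\xi\leq A/2$. Taylor's formula for the logarithmic Laplace transform gives $\Ent(K_{\theta'}\mid K_\theta)\leq A(\theta-\theta')^2/(4r^4)$. Hence $W_2(K_\theta,K_{\theta'})\leq A|\theta-\theta'|/(2r^2)$.

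Let $\alpha=\int K_\theta\dd\lambda$ and $\nu=f\alpha$. Set $\lambda'=(\int f\dd K_\theta)\lambda$ and $\nu_\theta\propto fK_\theta$. The chain rule gives $\Ent(\nu\mid\alpha)=H_1+H_2$, with $H_1=\int\Ent(\nu_\theta\mid K_\theta)\dd\lambda'$ and $H_2=\Ent(\lambda'\mid\lambda)$. Passing through $\int K_\theta\dd\lambda'$, we get
\[
 W_2(\nu,\alpha)\leq\sqrt{AH_1}+\frac A{2r^2}\sqrt{\T_2(\lambda)H_2}.
\]
The Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Let $\pi$ be the optimal coupling of $\mu_0=\mu\otimes\rho$ and $\mu_1$, as in \eqref{eq:Tstar}, and let $\xi$ denote the first coordinate. Since $\mu_t$ is a $1$-Lipschitz image of $\pi$, it suffices to bound $\T_2(\pi)$.

Put $k=\frac13\log L\geq1$ and $r=L/\sqrt k$, so that $1\leq r\leq L$ and $e^{3k}=L\leq r^2$. For $\xi\in(0,L)$, let $K_\xi$ be the law $N(\xi,r^2)$ conditioned on $(0,L)$, and denote its density by $\theta\mapsto h_\theta(\xi)$. This density is at most $C/r$, so $\Var K_\xi\geq cr^2$. Differentiating in $\xi$, we find
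\[
 |(\log h_\theta)'|=\frac{|\theta-\mathrm{mean}(K_\xi)|}{r^2}\leq\frac kL,\qquad
 -(\log h_\theta)''=\frac{\Var K_\xi}{r^4}\geq\frac c{r^2}.
\]
Let $\pi_\theta\propto h_\theta(\xi)\pi$. We claim that $\T_2(\pi_\theta)\leq Cr^2$ for all $\theta\in(0,L)$.

Let $\hat\nu=f\pi_\theta$ have finite entropy $H$ relative to $\pi_\theta$. Perform the construction \eqref{eq:coupling} with $\pi_\theta$ in place of $\pi$, keeping the same $\Phi$. It gives $Z=(X_0,X_1)\sim\pi_\theta$ and $Z'=(Y_0,Y_1)\sim\hat\nu$, and $Z$ is a function of $Z'$. The first marginal of $\pi_\theta$ is $(c/r^2)$-strongly log-concave. Lemma~\ref{lem:Kol}, with source $Y_1$, gives
\[
 \E|X_0-Y_0|^2\leq Cr^2H.
\]
The second marginal of $\pi_\theta$ need not be log-concave, so we undo the weight. The function $g=(\inf h_\theta)/(2h_\theta)$ takes values in $[e^{-k}/2,1/2]$ and is $(k/L)$-Lipschitz in $\xi$. Write $g_0=g(X_0)$ and $g_1=g(Y_0)$. Under $\Pr_g$, the vector $Z$ has law $\pi$, so $X_1$ has the $1$-strongly log-concave law $\mu_1$. Lemma~\ref{lem:Kol}, with source $X_0$, and \eqref{eq:reweight} give
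\[
 \tfrac12\E\bigl[g_0|X_1-Y_1|^2\bigr]\leq\E\Bigl[g_0\log\frac{f(Z')g_0}{g_1}\Bigr].
\]
Add the nonnegative quantity \eqref{eq:reweight} for the weight $1-g$ to the right side. Then bound the relative entropy of two Bernoulli laws by their $\chi^2$ divergence. This yields
\[
 \tfrac14e^{-k}\,\E|X_1-Y_1|^2\leq H+\E\frac{(g_0-g_1)^2}{g_1(1-g_1)}
 \leq H+4e^k\frac{k^2}{L^2}\,\E|X_0-Y_0|^2\leq(1+Cke^k)H.
\]
Thus $\E|X_1-Y_1|^2\leq Ce^{3k}H\leq Cr^2H$, which proves the claim.

Now $\pi=\int\pi_\theta\dd\lambda(\theta)$, where $\lambda=\int K_\xi\dd\mu(\xi)$. Both families have the form required by Lemma~\ref{lem:mix}, and $\T_2(K_\xi)\leq2r^2$ by strong log-concavity. Hence $\T_2(\lambda)\leq2r^2+\T_2(\mu)$ and $\T_2(\pi)\leq Cr^2+C\,\T_2(\lambda)$. This proves the first assertion.

In the example, the density of $\mu$ at $\xi\in(0,L)$ is at least $L\,\mu([\xi,L))$, so $C_P(\mu)\leq4/L^2$ by Cheeger's inequality. By \cite[Corollary~5.1]{BGL}, the optimal transport cost between $\mu$ and $\nu$ for $\min(L^2z^2,L|z|)$ is then at most $C\Ent(\nu\mid\mu)$. This cost function dominates $z^2$ for $|z|\leq L$, so $\T_2(\mu)\leq C$. Clearly $\sigma(\mu)=L$, and the lower bound comes from Theorem~\ref{thm:converse}.
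\end{proof}

\begin{remark}
For this example, the lower bound holds for $C^*_{1/2}(\mu)$. So already in $\R^6$, log-concave endpoints with bounded Talagrand constants can have midpoints with arbitrarily large Poincar\'e constant. The example also shows why the factor $\rho$ is needed in \eqref{eq:Tstar}: without it the geodesics would lie on the line, where $\sqrt{\T_2}$ is convex \cite{GMW}.
\end{remark}

\section{A counterexample without log-concavity}\label{sec:counter}

The definition \eqref{eq:tau} makes sense for nonconvex $V$, and a bounded perturbation of a Gaussian satisfies Talagrand's inequality. Nevertheless, Theorem~\ref{thm:main} does not extend to such measures. The mechanism is a rapid oscillation of conditional laws, which Han and Zhu \cite{HZ2} use against the stability of Brenier potentials.

\begin{proposition}
Let $t\in(0,1)$, $\delta\in(0,\frac12]$ and $K>0$. There are a Gaussian measure $\mu_0$ on $\R^4$ with covariance at most $I$, and a measure $\mu_1$ whose density with respect to a Gaussian with covariance at most $2I$ lies in $[e^{-4\delta},e^{4\delta}]$, such that $C_P(\mu_t)>K$.
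\end{proposition}

\begin{proof}
Let $X\sim\gamma_2$, let $N\geq6$, and put $\psi(z)=(1+z^2)^{-1/2}$. The vector
\[
 Y=\bigl(X_1,\ X_2+\delta\sin(NX_1)\psi(X_2)\bigr)
\]
is increasing in $X_2$ in its second coordinate, so $(X,Y)$ is a triangular coupling. The density of $Y$ with respect to $\gamma_2$, evaluated at $Y$, is
\[
 \frac{e^{(Y_2^2-X_2^2)/2}}{1+\delta\sin(NX_1)\psi'(X_2)}\in[e^{-4\delta},e^{4\delta}].
\]
The endpoints \eqref{eq:lift} thus have the required form when $\varepsilon(1+\|M\|)$ is small. Suppose that all their interpolants satisfy $C_P\leq K$. Then \eqref{eq:graph} holds. By truncation, it applies to the function
\[
 F(x,y)=x_1+\frac2N\cos(Nx_1)\,\frac{y_2-x_2}{\delta\psi(x_2)}-\frac{\sin(2Nx_1)}{2N},
\]
which has polynomial growth together with its gradient. At $(X,Y)$ we have $|F-X_1|\leq3/N$ and
\[
 \partial_{x_1}F=1-2\sin^2(NX_1)-\cos(2NX_1)=0 .
\]
The other partial derivatives are bounded by $C(1+|X_2|)/(\delta N)$. Hence \eqref{eq:graph} gives
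\[
 \frac14\leq\frac{CK}{(\delta N\min(t,1-t))^2},
\]
which is false for large $N$.
\end{proof}

\end{document}
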